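\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{algorithm,algpseudocode,float}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\E}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator*{\Pr}{\mathbb{P}}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\supp}{support}

\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\mathbf{UR}}
\newcommand{\cut}{\mathbf{CutEdge}}
\newcommand{\dec}{\textsf{DEC}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\etalchar}[1]{$^{#1}$}

\title{An $\Omega(n^{2/3})$ lower bound for deterministic sketching of spanning forests, via universal relation on graph cuts}
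\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In distributed graph sketching, every vertex of an $n$-vertex graph sends a referee one message about its neighborhood. With public coins, $\ell_0$-sampling lets the referee find a spanning forest from messages of $O(\log^3 n)$ bits. With private coins, $O(\sqrt n\log n)$ bits suffice \cite{HolmKTZZ19}. We prove that deterministic protocols need $\Omega(n^{2/3})$ bits. This improves the $\Omega(n^{1/3})$ bound of \cite{RobinsonT26}, and it separates deterministic from private coin protocols for spanning forest by a polynomial factor. More generally, public coin protocols with failure probability $\delta$ need $\Omega(\min\{n^{2/3},\sqrt{\log(1/\delta)}\})$ bits. The bounds hold even if the graph is connected and the referee only has to name one edge across a given cut, which is an instance of the universal relation.

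The proof uses the referee to recover the edges of a cut one at a time, deleting each edge once it is found. Every deletion changes two messages, and an encoding argument cannot afford to pay for them. We instead give these messages to the decoder for free and show that they do not help it. To do so we place two layers of random edges behind each side of the cut. Only the $O(s)$ vertices of the last layer are then charged for their $s$-bit messages. The other messages are handled by a variant of Razborov's corruption lemma, whose exponentially small error term absorbs the adaptivity of the decoder.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the distributed sketching model \cite{BeckerMNRST11}, the input is a simple undirected graph $G$ on the vertex set $V=[n]$. Each vertex $v$ knows its own name and its neighborhood $N_G(v)$, and sends a message $f_v(N_G(v))\in\{0,1\}^s$ to a referee. The referee must solve a problem on $G$ from these $n$ messages. The cost of the protocol is $s$. Every edge is seen by both of its endpoints, and this small overlap between the inputs is a source of surprising power. Ahn, Guha and McGregor \cite{AhnGM12} showed that if each vertex sends a few $\ell_0$-samplers, built from public coins, then the referee can output a spanning forest with high probability for $s=O(\log^3 n)$. This is optimal \cite{NelsonY19}, even for deciding connectivity \cite{Yu21}.

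It is natural to ask how much of this power is due to randomness. Holm, King, Thorup, Zamir and Zwick \cite{HolmKTZZ19} showed that $O(\sqrt n\log n)$ bits suffice when the coins are private. For deterministic protocols they knew nothing better than sending the whole graph, with $\lfloor n/2\rfloor$ bits per vertex, and they asked whether this is optimal. The first polynomial lower bound, $\Omega(n^{1/3})$, was proved only recently by Robinson and Tan \cite{RobinsonT26}. It lies below the private coin upper bound, so it leaves open whether private coins help at all (see Figure~\ref{fig:table}).

\begin{figure}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
randomness & upper bound & lower bound\\
\hline
public coins & $O(\log^3 n)$ \cite{AhnGM12} & $\Omega(\log^3 n)$ \cite{NelsonY19}\\
\hline
private coins & $O(\sqrt n\log n)$ \cite{HolmKTZZ19} & $\Omega(\log^3 n)$ \cite{NelsonY19}\\
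\hline
none & $\lfloor n/2\rfloor$ & $\Omega(n^{1/3})$ \cite{RobinsonT26}\\
 & & $\Omega(n^{2/3})$ (Corollary~\ref{cor:main})\\
\hline
\end{tabular}
\caption{Bits per vertex for computing a spanning forest in the distributed sketching model.}\label{fig:table}
\end{center}
\end{figure}

\paragraph{Universal relation on a cut.} In the problem $\ur^\subset$, Alice holds $x$, Bob holds $y$ with $\supp(y)\subsetneq\supp(x)$, and Bob must find an index where they differ. Kapralov, Nelson, Pachocki, Wang, Woodruff and Yahyazadeh \cite{KapralovNPWWY17} determined its one-way complexity as a function of the failure probability, and thereby the space needed by an $\ell_0$-sampler. In graph sketching, samplers are used for the following instance. Given $V_0\subset V$, let $x$ indicate the edges with an endpoint in $V_0$, and let $y$ indicate the edges with both endpoints in $V_0$. The vectors differ exactly on the edges leaving $V_0$.

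Accordingly, let $\cut_n$ be the following sketching problem. Besides the messages, the referee receives a partition $V=V_0\cup V_1$, which the vertices do not know. It is promised that $G[V_0]$, $G[V_1]$ and $G$ are connected. The referee must output an edge of $G$ between $V_0$ and $V_1$. We write $\mathbf S_\delta(\cut_n)$ for the least cost of a public coin protocol that fails with probability at most $\delta$ on every input. Deterministic protocols are the case $\delta=0$.

\begin{claim}\label{cl:reduction}
Suppose a protocol outputs, for every connected graph, a connected spanning subgraph with probability at least $1-\delta$. Then its cost is at least $\mathbf S_\delta(\cut_n)$.
\end{claim}
\begin{proof}
A connected spanning subgraph contains an edge between $V_0$ and $V_1$. The referee outputs the first such edge.
\end{proof}

\paragraph{Our main contribution:} We prove a lower bound for $\cut_n$ that passes the private coin upper bound once the failure probability is small enough. Logarithms are to base $2$, and $\log(1/0)=\infty$.

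\begin{theorem}\label{thm:main}
For $0\le\delta\le 1/3$, $\ \mathbf S_\delta(\cut_n)=\Omega\big(\min\{n^{2/3},\sqrt{\log(1/\delta)}\}\big)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Every deterministic sketching protocol for spanning forest has cost $\Omega(n^{2/3})$, even if the graph is promised to be connected. The same holds for public coin protocols with failure probability $2^{-\Omega(n^{4/3})}$.
\end{corollary}

Together with \cite{HolmKTZZ19}, this shows that private coins save a factor $\Omega(n^{1/6}/\log n)$ for spanning forest. The theorem makes no assumption on the functions $f_v$; in particular they need not be linear. It does not close the gap to the upper bound $\lfloor n/2\rfloor$. It also concerns finding edges, and does not apply to protocols that only decide connectivity (see Remark~\ref{rem:limits}).

\subsection{Related work}

The closest earlier result is that of Robinson and Tan \cite{RobinsonT26}. They prove polynomial lower bounds for protocols with tiny error, both for spanning tree and for deciding connectivity. They had earlier shown that deciding $k$-edge connectivity deterministically takes $\Omega(k)$ bits for super-constant $k=O(\sqrt n)$ \cite{RobinsonT25}. On the side of upper bounds, Holm and Lolck \cite{HolmL26} compute the connected components deterministically with $n/3+O(\log n)$ bits per vertex. Their protocol does not find a spanning forest. Separations between deterministic, private coin and public coin sketches for other graph problems appear in \cite{BeckerMRT14}.

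Interaction changes the picture. If the vertices may broadcast twice, then $O(\sqrt n\log n)$ bits per vertex suffice deterministically \cite{MontealegreT16}. Thus Corollary~\ref{cor:main} cannot extend to two rounds.

Our proof builds on three earlier ideas. Recovering a set by repeatedly sampling and deleting, with a union bound over its subsets to handle errors, is the starting point of \cite{KapralovNPWWY17}. Assigning roles to the vertices at random, so that a vertex cannot tell which of its edges matter, is used in \cite{NelsonY19,AssadiKO20,Yu21}. Lemma~\ref{lem:flip} below is a variant of Razborov's corruption lemma for set disjointness \cite{Razborov92}, and its proof follows his conditioning argument; see \cite{BraunFPS15} for another version with constant close to $1$. What is new here is the layered instance, and the argument that a decoder gains little from the messages it receives for free.

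\section{Overview of techniques}\label{sec:overview}

We describe the deterministic case. Recall why a deterministic message for $\ur^\subset$ must be long. Bob starts from $y=0$, finds an element of $\supp(x)$, adds it to $y$, and repeats. He recovers all of $x$ from one message. We would like to recover the set $B$ of edges across a cut in the same way. But the referee cannot delete an edge by itself. After deleting $uv$ it needs new messages from $u$ and $v$. These cost $2s$ bits, while the edge is worth only $O(\log n)$ bits.

\subsection{Free messages and a flipping lemma}

We will not pay for the new messages. We call the possible endpoints of $B$ \emph{terminals}. Each terminal $u$ also has a random set $Y_u$ of neighbors on its own side of the cut, which we call \emph{relays}. The set $Y_u$ never changes and is unknown to the decoder. If $u$ sends $\Delta$ messages during the decoding, and $\Delta s$ is much smaller than the number of relays, then $Y_u$ still has most of its entropy. Since $u$ does not know which vertices are relays, we expect the same messages to be about as likely if $u$ had one more edge across the cut.

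The following lemma makes this precise. A string $\beta\in\{0,1,*\}^N$ describes a subcube of $\{0,1\}^N$. For $\cG\subseteq\{0,1\}^N$, let $g(\beta)$ be the fraction of this subcube that lies in $\cG$. If $\beta_i\ne *$, let $\beta^i$ be $\beta$ with its $i$th bit flipped. Write $(z)_+=\max\{z,0\}$. When $g(\beta)>0$, define
$$
\loss_\cG(\beta)=\sum_{i:\,\beta_i=0}\Big(1-\frac{g(\beta^i)}{g(\beta)}\Big)_+ .
$$
So the loss is small if $\cG$ is nearly as dense in most neighboring subcubes.

\begin{lemma}\label{lem:flip}
Let $\kappa>0$, $\pi_0\ge\kappa/4$ and $\pi_1\ge0$ sum to $1$. Let the coordinates of $\beta\in\{0,1,*\}^N$ be independent, equal to $0,1,*$ with probabilities $\pi_0,\pi_1,\kappa$. Let $Y$ be uniform in the subcube $\beta$. Then for every $\cG\subseteq\{0,1\}^N$ and $0<\theta\le1$,
$$
\Pr\big(Y\in\cG\ \text{ and }\ \loss_\cG(\beta)\ge\theta N\big)\le \exp(-\theta^2\kappa N/200).
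$$
\end{lemma}

For a terminal $u$, the stars are the relays, and $\cG$ is the set of neighborhoods consistent with the messages of $u$. The failure probability is $2^{-\Omega(n)}$. This pays for a union bound over all sequences of $\Delta=\Theta(n/s)$ deletions and messages, so it does not matter that the decoder chooses them adaptively.

\subsection{Passing $\sqrt n$ with a second layer}

The referee also needs the messages of the relays, and these may reveal a lot about the sets $Y_u$. We could pay for them. With $D$ relays this costs $Ds$ bits. Each terminal then supports about $D/s$ deletions, for a total of $nD/s$ edges. The number of edges exceeds the cost only when $s\ll\sqrt n$, whatever the value of $D$.

To do better we make the messages of the relays free as well. We join the relays at random to $O(s)$ further vertices, called \emph{masks}. A relay cannot tell masks from terminals. By Lemma~\ref{lem:flip}, now with the masks as stars, its message says little about any one of its edges to terminals, \emph{even given all its other edges to terminals}. Fix a terminal $u$ and condition on the neighborhoods of all other terminals. The relays then give independent, weak information about the bits of $Y_u$. Such information can be simulated by revealing a small set of these bits. There are few enough small sets that we can include all of them in the union bound for $u$.

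Only the messages of the masks remain. They have $O(s^2)$ bits in total and do not depend on $B$, so the decoder can guess them. It then recovers a random set $B$ of size $h$ with probability $2^{-O(s^2)}$. On the other hand, we show that any run of the decoder is about as likely when $B$ has one more edge, which the decoder never finds. Adding edges one after another, we conclude that the decoder succeeds with probability at most $2^{-\Omega(h)}$. Hence $h=O(s^2)$. We may take $h$ as large as $\Theta(n\Delta)=\Theta(n^2/s)$, which gives $s=\Omega(n^{2/3})$.

\section{Lower bound for $\cut_n$}\label{sec:lb}

Consider a protocol for $\cut_n$ with cost $s$ and failure probability $\delta\le1/3$. Clearly $s\ge1$ for large $n$. We assume
$$
s\le c\cdot\min\{n^{2/3},\sqrt{\log(1/\delta)}\}
$$
for a small enough absolute constant $c>0$, and derive a contradiction for all large $n$. We identify sets with their indicator vectors, and write $Y+v$ for $Y\cup\{v\}$.

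\subsection{Hard distribution and decoding scheme}

Let $H_2$ be the binary entropy function. Put $\theta=1/250$ and fix $\eps\in(0,1/2)$ with $H_2(\eps)+6\eps\le\theta^2/800$. The remaining parameters and the input distribution are given in Algorithm~\ref{algo:dist}. The numbers $\theta,\eps,\gamma,\lambda,C$ are absolute constants.

\begin{algorithm}[H]
\caption{Parameters and input distribution.}\label{algo:dist}
\begin{algorithmic}[1]
\State $\gamma\leftarrow\eps\theta/3$,\quad $\lambda\leftarrow\lceil2/\gamma\rceil$,\quad $C\leftarrow\lceil2000(\lambda+1)/\gamma^2\rceil$
\State $\kappa\leftarrow Cs/n$,\quad $\Delta\leftarrow\lfloor\eps n/(s+\log n)\rfloor$,\quad $h\leftarrow8(50Cs^2+2)$
\For{each vertex $v$, independently}
\State Choose a side $i\in\{0,1\}$ uniformly
\State Put $v$ in $R_i$, $M_i$ or $T_i$ with probabilities $\frac12$, $\frac\kappa2$, $\frac{1-\kappa}2$ \Comment{relays, masks, terminals}
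\EndFor
\State $V_i\leftarrow R_i\cup M_i\cup T_i$ for $i\in\{0,1\}$ \Comment{the cut given to the referee}
\State Put each pair in $R_i\times(T_i\cup M_i)$, $i\in\{0,1\}$, in $H$ independently with probability $\frac12$
\State Let $B$ be a uniformly random $h$-element subset of $T_0\times T_1$
\end{algorithmic}
\end{algorithm}

We call the partition into the six sets $R_i,M_i,T_i$ the \emph{roles}. The protocol will be run on graphs $H\cup B'$ with $B'\subseteq B$. For a terminal $u\in T_i$ we write $R(u)=R_i$ and $Y_u=N_H(u)\subseteq R(u)$. Let $m=|T_0||T_1|$. Our assumption on $s$ gives $s=o(n)$ and $\kappa=o(1)$, and if $c$ is small enough it also gives
\begin{equation}\label{eq:params}
h\le\theta n\Delta/4,\qquad 2^h\delta\le1/100,\qquad 50Cs^2+3\le sn .
\end{equation}
The first of these inequalities is where $s\le cn^{2/3}$ is needed.

Once the coins and the roles are fixed, the functions $f_v$ are deterministic, and the referee is a function from tuples of $n$ messages to pairs of vertices. We extend it arbitrarily to tuples that come from no graph. The decoder in Algorithm~\ref{algo:dec} has a fixed guess $\alpha$ for the messages of the masks. It can be run with a set $B\subseteq T_0\times T_1$ of any size, and it tries to find $h$ edges.

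\begin{algorithm}[H]
\caption{Decoder with guess $\alpha$.}\label{algo:dec}
\begin{algorithmic}[1]
\Procedure{$\dec_\alpha$}{$H,B$}
\State $\mu_w\leftarrow f_w(N_H(w))$ for every relay $w$
\State $B_0\leftarrow B$
\For{$t=1,\ldots,h$}
\State $\mu_{t,u}\leftarrow f_u(Y_u\cup N_{B_{t-1}}(u))$ for every terminal $u$
\State $e_t\leftarrow$ the referee's output on the messages $\alpha$, $(\mu_w)_w$, $(\mu_{t,u})_u$
\State \textbf{if} $e_t\notin B_{t-1}$ \textbf{then} abort
\State $B_t\leftarrow B_{t-1}\setminus\{e_t\}$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

The run \emph{completes} if it does not abort. Its \emph{transcript} $\tau$ consists of all the messages $\mu_w$ and $\mu_{t,u}$. For fixed $\alpha$, the transcript determines $e_1,\ldots,e_h$.

\subsection{Analysis of relays and terminals}

We first show that, except with tiny probability over $H$, most relays and most terminals say little about single edges. In Lemmas~\ref{lem:relays} and~\ref{lem:terminals} the coins of the protocol are fixed arbitrarily.

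Let $w\in R_i$ be a relay with message $\mu_w=f_w(N_H(w))$. For $S\subseteq T_i$, let $g_w(S)$ be the probability that $f_w(S\cup Z)=\mu_w$, where $Z$ is a uniformly random subset of $M_i$. Put $S_w=N_H(w)\cap T_i$, so that $g_w(S_w)>0$. For $u\in T_i$ define
$$
q_w(u)=\Big(1-\frac{g_w(S_w\,\triangle\,\{u\})}{g_w(S_w)}\Big)_+ .
$$
Call $w$ \emph{sensitive} if $\sum_{u\in T_i}q_w(u)\ge\gamma n$.

\begin{lemma}\label{lem:relays}
With probability at least $0.98$ over the roles,
$$\Pr\big(\text{more than $2\gamma n$ relays are sensitive}\ \big|\ \text{roles}\big)\le2^{-sn}.$$
\end{lemma}
\begin{proof}
Condition on the sets $R_i$ and $P_i=T_i\cup M_i$ for $i\in\{0,1\}$. With probability $1-o(1)$ we have $n/5\le|P_i|\le n/2$ for both $i$, and we assume this. Each vertex of $P_i$ is now independently a mask with probability $\kappa$.

Fix $w\in R_i$. Define $\beta\in\{0,1,*\}^{P_i}$ to be $*$ on masks and to agree with $N_H(w)$ on terminals. Then $\beta$ and $Y=N_H(w)$ are distributed as in Lemma~\ref{lem:flip}, with $N=|P_i|$ and $\pi_0=\pi_1=(1-\kappa)/2$. If $w$ is sensitive, then the sum of $q_w(u)$ over the terminals with $\beta_u=0$, or over those with $\beta_u=1$, is at least $\gamma n/2\ge\gamma N$. For each of the $2^s$ messages $\mu$, apply Lemma~\ref{lem:flip} to $\cG=\{Y\subseteq P_i:f_w(Y)=\mu\}$, once as stated and once with $0$ and $1$ interchanged. Since $\kappa N\ge Cs/5$,
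$$
\Pr(w\text{ is sensitive})\le2^{s+1}\exp(-\gamma^2Cs/1000)\le2^{-2\lambda s}.
$$

Call $w$ risky if its probability of being sensitive, given the roles, exceeds $2^{-\lambda s}$. By Markov's inequality, $w$ is risky with probability at most $2^{-\lambda s}\le\gamma/100$. So with probability at least $0.99$ there are at most $\gamma n$ risky relays. Given the roles, the relays have independent neighborhoods. Hence the probability that more than $\gamma n$ of the other relays are sensitive is at most $2^n2^{-\lambda s\gamma n}\le2^{n-2sn}\le2^{-sn}$.
\end{proof}

For a vertex $u$, let $\cF_u$ be the family of all sets of the form
\begin{equation}\label{eq:class}
\cG=\big\{Y\subseteq V\setminus\{u\}:\ f_u(Y\cup S_l)=\nu_l\ \text{ for }0\le l\le j,\quad Y\cap F=F'\big\}.
\end{equation}
Here $S_0\supset S_1\supset\cdots\supset S_j$ are subsets of $V\setminus\{u\}$ with $|S_0|\le\Delta$, each obtained from the previous one by deleting one element. The $\nu_l$ are arbitrary messages, and $F'\subseteq F\subseteq V\setminus\{u\}$ with $|F|\le\eps n$. Note that $\cF_u$ does not depend on the roles.

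For a terminal $u$, let $\beta_u\in\{0,*\}^{V\setminus\{u\}}$ be $*$ exactly on $R(u)$. Call $u$ \emph{exposed} if some $\cG\in\cF_u$ has $Y_u\in\cG$ and $\loss_\cG(\beta_u)\ge\theta n$.

\begin{lemma}\label{lem:terminals}
With probability $1-o(1)$ over the roles,
$$\Pr\big(\text{more than $\theta n$ terminals are exposed}\ \big|\ \text{roles}\big)\le2^{-sn}.$$
\end{lemma}
\begin{proof}
The chain $S_0\supset\cdots\supset S_j$ is determined by $|S_0|$, $j$ and a suitably ordered list of the elements of $S_0$. So the number of choices for the chain and the messages is at most
$$(\Delta+1)^2\,n^\Delta\,2^{s(\Delta+1)}\le(\Delta+1)^2\,2^s\,2^{\eps n}\le2^{2\eps n}.$$
There are at most $2^{(H_2(\eps)+\eps)n}$ choices for $(F,F')$.

Condition on $u\in T_i$. Then $\beta_u$ and $Y_u$ are distributed as in Lemma~\ref{lem:flip}, with $N=n-1$, star probability $1/4$, $\pi_0=3/4$ and $\pi_1=0$. By a union bound over $\cF_u$, the probability that $u$ is exposed is at most
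$$
2^{(H_2(\eps)+3\eps)n}\exp\big(-\theta^2(n-1)/800\big)\le2^{-3\eps n}.
$$
By Markov's inequality and a union bound over $u$, with probability at least $1-n2^{-\eps n}$ the roles are such that each terminal is exposed with conditional probability at most $2^{-2\eps n}$. Given the roles, the sets $Y_u$ are independent. Hence more than $\theta n$ terminals are exposed with probability at most $2^n2^{-2\eps\theta n^2}$. This is at most $2^{-sn}$ because $s=o(n)$.
\end{proof}

Call $H$ \emph{typical} if at most $2\gamma n$ relays are sensitive and at most $\theta n$ terminals are exposed.

\begin{lemma}\label{lem:fix}
The coins, the roles and a guess $\alpha$ can be fixed so that
\begin{enumerate}
\item[(a)] $m\ge n^2/25$;
\item[(b)] $\Pr_H(H\text{ is not typical})\le2^{1-sn}$;
\item[(c)] for a uniformly random $B$ of size $h$, $\ \Pr_{H,B}(\dec_\alpha(H,B)\text{ completes})\ge2^{1-h/8}$.
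\end{enumerate}
\end{lemma}
\begin{proof}
Call the roles balanced if $|T_i|,|R_i|\ge n/5$ for both $i$. This has probability $1-o(1)$ and implies (a). The expected number of masks is $Cs/2$, so with probability at least $0.99$ there are at most $50Cs$ masks. By Lemmas~\ref{lem:relays} and~\ref{lem:terminals}, for every value of the coins, with probability at least $0.9$ the roles are balanced, have at most $50Cs$ masks, and satisfy (b).

Say that a failure occurs if $H[V_0]$ or $H[V_1]$ is disconnected, or if the protocol errs on $H\cup B'$ for some nonempty $B'\subseteq B$. For balanced roles, $H[V_i]$ is a uniformly random bipartite graph with both parts of size at least $n/5$, so it is connected with probability $1-o(1)$. If both sides are connected, then all the graphs $H\cup B'$ satisfy the promise. By \eqref{eq:params}, the probability of failure over the coins, $H$ and $B$ is at most $o(1)+2^h\delta\le1/50$. By Markov's inequality, the coins and roles are balanced and have conditional failure probability above $1/2$ with probability at most $1/25$. So we can fix coins and roles that have all the properties in the first paragraph and conditional failure probability at most $1/2$.

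The messages of the masks depend only on $H$. If $\alpha$ equals these messages, then in step $t$ the referee sees the true messages of $H\cup B_{t-1}$. If moreover no failure occurs, the run completes. There are at most $2^{50Cs^2}$ values of $\alpha$, so one of them completes with probability at least $2^{-50Cs^2-1}=2^{1-h/8}$.
\end{proof}

From now on the coins, the roles and $\alpha$ are fixed as in Lemma~\ref{lem:fix}.

\subsection{Analysis of the decoder}

We now turn the weak information held by the relays into a set of revealed bits. Given $H$, draw a set $F_u\subseteq R(u)$ for each terminal $u$, by including each $w\in R(u)$ independently with probability $q_w(u)$. These sets are used only in the analysis.

\begin{lemma}\label{lem:free}
Fix $u\in T_0$ and $v\in T_1$. Condition on the messages of all relays, on $Y_x$ for all terminals $x\ne u,v$, and on the four sets $F_u$, $Y_u\cap F_u$, $F_v$, $Y_v\cap F_v$. Then $Y_u\setminus F_u$ and $Y_v\setminus F_v$ are independent, uniformly random subsets of $R_0\setminus F_u$ and $R_1\setminus F_v$.
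\end{lemma}
\begin{proof}
First condition only on the relays' messages and on the sets $Y_x$ for $x\neq u,v$. Each relay then has exactly one undetermined edge to a terminal: to $u$ if it lies in $R_0$, and to $v$ if it lies in $R_1$. The relays have independent neighborhoods, so these edges are independent.

Consider $w\in R_0$. Let $a_1$ and $a_0$ be the values of $g_w(S_w)$ when the edge $uw$ is present and absent. Its indicator equals $b$ with probability $a_b/(a_0+a_1)$. Given $b$, we have $w\notin F_u$ with probability $\min\{1,a_{1-b}/a_b\}$, independently of the other relays. So the probability that the indicator equals $b$ and $w\notin F_u$ is $\min\{a_0,a_1\}/(a_0+a_1)$, which does not depend on $b$. Given $w\notin F_u$, the edge is therefore a fair bit. The same holds for $R_1$ and $v$.
\end{proof}

Call a transcript $\tau$ \emph{admissible for $B$} if the pairs $e_1,\ldots,e_h$ that it determines are distinct and lie in $B$. For such $\tau$, let $\cE(B,\tau)$ be the event that $\dec_\alpha(H,B)$ completes with transcript $\tau$. The next lemma is the heart of the proof. It says that the same transcript is about as likely after adding an edge to $B$.

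\begin{lemma}\label{lem:add}
Let $h\le|B|\le2h$ and let $\tau$ be admissible for $B$. Then
$$
\sum_{e\in(T_0\times T_1)\setminus B}\Pr\big(\cE(B+e,\tau)\big)\ \ge\ \frac m2\cdot\Pr\big(\cE(B,\tau)\text{ and $H$ is typical}\big).
$$
\end{lemma}
\begin{proof}
Let $B_t=B\setminus\{e_1,\ldots,e_t\}$, with the $e_t$ determined by $\tau$. For a terminal $u$, let
$$
\cM_u=\big\{Y\subseteq V\setminus\{u\}:\ f_u(Y\cup N_{B_{t-1}}(u))=\mu_{t,u}\ \text{ for }1\le t\le h\big\},
$$
where $\mu_{t,u}$ is read from $\tau$. By induction on $t$, the event $\cE(B,\tau)$ occurs exactly when the relays send the messages listed in $\tau$ and $Y_x\in\cM_x$ for every terminal $x$. Now let $e=uv\notin B$. This edge is none of the $e_t$, so it is never deleted. Hence $\cE(B+e,\tau)$ has the same description, except that the conditions at $u$ and $v$ become $Y_u+v\in\cM_u$ and $Y_v+u\in\cM_v$.

Define the random set $\cG_u=\{Y\in\cM_u:Y\cap F_u=Y_u\cap F_u\}$. Let $d_u$ be the fraction of sets $Y\subseteq R(u)$ with $Y\in\cG_u$. For a terminal $v$ on the other side, let $d_u(v)$ be the fraction of sets $Y\subseteq R(u)$ with $Y+v\in\cG_u$. On the event $\cE(B,\tau)$ we have $Y_u\in\cG_u$, so $d_u>0$, and we put $\rho_u(v)=d_u(v)/d_u$.

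Fix $e=uv\notin B$ and condition as in Lemma~\ref{lem:free}. This determines $\cG_u$ and $\cG_v$. It also determines whether the conditions on the relays and on the other terminals hold. If they do, then by Lemma~\ref{lem:free} the conditional probabilities of $\cE(B,\tau)$ and of $\cE(B+e,\tau)$ are
$$
2^{|F_u|+|F_v|}\,d_u\,d_v\qquad\text{and}\qquad2^{|F_u|+|F_v|}\,d_u(v)\,d_v(u).
$$
If they do not, both probabilities are zero. Averaging over the conditioning, and dropping the cases with $d_ud_v=0$, gives
\begin{equation}\label{eq:ratio}
\Pr\big(\cE(B+e,\tau)\big)\ge\E\big[\mathbf 1_{\cE(B,\tau)}\,\rho_u(v)\,\rho_v(u)\big].
\end{equation}

Put $L_u=\sum_v(1-\rho_u(v))_+$, where $v$ ranges over the terminals on the other side. For $\rho,\rho'\ge0$ we have $\rho\rho'\ge1-(1-\rho)_+-(1-\rho')_+$. So on the event $\cE(B,\tau)$,
\begin{equation}\label{eq:sum}
\sum_{uv\in(T_0\times T_1)\setminus B}\rho_u(v)\rho_v(u)\ \ge\ m-|B|-\sum_{u\in T_0\cup T_1}L_u .
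\end{equation}

Fix a typical $H$ for which $\cE(B,\tau)$ occurs. Only the sets $F_u$ are now random. Call a terminal $u$ \emph{bad} if it is exposed, or has more than $\Delta$ edges in $B$, or has $|F_u|>\eps n$. If $u$ is not bad, then $\cG_u$ has the form \eqref{eq:class}, with the distinct sets among the $N_{B_{t-1}}(u)$ as the chain. It contains $Y_u$, and $u$ is not exposed, so
$$L_u\le\loss_{\cG_u}(\beta_u)<\theta n.$$
For a bad terminal we use $L_u\le n$.

It remains to count bad terminals. At most $\theta n$ are exposed. By \eqref{eq:params}, at most $2|B|/\Delta\le\theta n$ have more than $\Delta$ edges in $B$. Each of the at most $2\gamma n$ sensitive relays contributes at most $n$ to $\sum_{w,u}q_w(u)$, and every other relay contributes less than $\gamma n$. Thus $\E\sum_u|F_u|\le3\gamma n^2$, and the expected number of terminals with $|F_u|>\eps n$ is at most $3\gamma n/\eps=\theta n$. Altogether
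$$\E\sum_uL_u\le n\cdot\theta n+3\theta n\cdot n=4\theta n^2 .$$
Also $|B|\le\theta n^2$. So the right side of \eqref{eq:sum} has expectation at least $m-5\theta n^2=m-n^2/50\ge m/2$, by Lemma~\ref{lem:fix}(a).

Finally, sum \eqref{eq:ratio} over $e$. The integrand is nonnegative, so we may restrict the expectation to typical $H$, and the lemma follows.
\end{proof}

For $0\le k\le h$, let $p_k$ be the probability that $\dec_\alpha(H,B)$ completes when $B$ is a uniformly random subset of $T_0\times T_1$ of size $h+k$.

\begin{lemma}\label{lem:double}
If $0\le k<h/8$ and $p_k\ge2^{2-sn}$, then $p_{k+1}\ge2p_k$.
\end{lemma}
\begin{proof}
Sum the inequality of Lemma~\ref{lem:add} over all $B$ of size $h+k$ and all $\tau$ admissible for $B$.

On the left, consider a set $B'$ of size $h+k+1$ and a transcript $\tau$ admissible for $B'$. The term $\Pr(\cE(B',\tau))$ appears once for each $e\in B'\setminus\{e_1,\ldots,e_h\}$, that is, $k+1$ times. On the right, for fixed $B$ the events $\cE(B,\tau)$ partition the event that the run completes. Using Lemma~\ref{lem:fix}(b), we obtain
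$$
(k+1)\binom m{h+k+1}p_{k+1}\ \ge\ \frac m2\binom m{h+k}\big(p_k-2^{1-sn}\big)\ \ge\ \frac m4\binom m{h+k}p_k .
$$
Since $\binom m{h+k+1}\le\frac m{h+k+1}\binom m{h+k}$ and $k+1\le h/8$, this gives
$$
p_{k+1}\ge\frac{h+k+1}{4(k+1)}\,p_k\ge2p_k.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fix}(c) and \eqref{eq:params},
$$p_0\ge2^{1-h/8}=2^{-50Cs^2-1}\ge2^{2-sn}.$$
So Lemma~\ref{lem:double} applies for $k=0,1,\ldots,h/8-1$ in turn, and yields $p_{h/8}\ge2^{h/8}p_0\ge2$. This is impossible for a probability. Hence $s>c\cdot\min\{n^{2/3},\sqrt{\log(1/\delta)}\}$ for all large $n$.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Claim~\ref{cl:reduction}.

\begin{remark}\label{rem:limits}
\textup{
The exponent $2/3$ comes from two constraints. The masks must number $\Omega(s)$ to hide the message of a relay, so the guess has $\Omega(s^2)$ bits. A terminal can send only $O(n/s)$ messages before they might determine its neighborhood, so the decoder can be allowed only $O(n^2/s)$ deletions. A larger exponent would need a way around one of the two. The argument also relies on the referee naming an edge. Indeed, on our instances the degrees alone determine $|B|$, as the total degree of the terminals and masks minus that of the relays is $2|B|$. We leave open whether deterministic spanning forest needs $n^{1-o(1)}$ bits per vertex, and whether $\Omega(n^{2/3})$ bits are needed to decide connectivity.
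}
\end{remark}

\appendix

\section{Appendix}

\subsection{Proof of the flipping lemma}

\noindent\textbf{Lemma~\ref{lem:flip} (restated).}
Let $\kappa>0$, $\pi_0\ge\kappa/4$ and $\pi_1\ge0$ sum to $1$. Let the coordinates of $\beta\in\{0,1,*\}^N$ be independent, equal to $0,1,*$ with probabilities $\pi_0,\pi_1,\kappa$. Let $Y$ be uniform in the subcube $\beta$. Then for every $\cG\subseteq\{0,1\}^N$ and $0<\theta\le1$,
$$
\Pr\big(Y\in\cG\ \text{ and }\ \loss_\cG(\beta)\ge\theta N\big)\le\exp(-\theta^2\kappa N/200).
$$

\begin{proof}
Let $\cB$ be the set of $\beta$ with $g(\beta)>0$ and $\loss_\cG(\beta)\ge\theta N$. Let $\cE$ be the event that $Y\in\cG$ and $\beta\in\cB$. We may assume $p=\Pr(\cE)>0$.

As in \cite{Razborov92}, we introduce a variable $Z$ given which $Y$ and $\beta$ are independent. For each coordinate $i$ independently, draw a type $Z_i$ and then $(Y_i,\beta_i)$ as follows.
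\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$Z_i$ & probability & $Y_i$ & $\beta_i$\\
\hline
1 & $\kappa/2$ & uniform in $\{0,1\}$ & $*$\\
2 & $\kappa/2$ & $0$ & uniform in $\{0,*\}$\\
3 & $\kappa/4$ & $1$ & $*$\\
4 & $\pi_0-\kappa/4$ & $0$ & $0$\\
5 & $\pi_1$ & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
The pairs $(0,*)$, $(1,*)$, $(0,0)$, $(1,1)$ have probabilities $\kappa/2$, $\kappa/2$, $\pi_0$, $\pi_1$, as required. Given $Z$, the remaining randomness is one independent fair bit for each coordinate of type $1$ or $2$.

Fix $i$. Write $Y^{i\to c}$ and $\beta^{i\to c}$ for the strings with coordinate $i$ set to $c$. Define the following functions of $Z_{-i}$:
$$
a_c=\Pr(Y^{i\to c}\in\cG\mid Z_{-i})\quad(c\in\{0,1\}),\qquad b_c=\Pr(\beta^{i\to c}\in\cB\mid Z_{-i})\quad(c\in\{0,*\}).
$$
We suppress their dependence on $i$. With the convention $0/0=0$, put
$$
U_i=b_*\frac{(a_0-a_1)^2}{a_0+a_1},\qquad W_i=a_0\frac{(b_0-b_*)^2}{b_0+b_*}.
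$$

\medskip\noindent\textbf{Step 1: the free bits are nearly unbiased.}
Conditioning on $\cE$ changes the law of $(Z,Y,\beta)$ by $\ln(1/p)$ in Kullback--Leibler divergence. By the chain rule and the independence of the fair bits, $\ln(1/p)$ is at least the expectation, over $Z$ drawn given $\cE$, of the sum of the divergences of the individual bits given $Z$ and $\cE$. By Pinsker's inequality, a bit with mean $q$ has divergence at least $(2q-1)^2/2$ from a fair bit.

Given $Z_{-i}$, the probability that $Z_i=1$ and $\cE$ occurs is $\frac\kappa4(a_0+a_1)b_*$. In that case the bit at $i$ has $|2q-1|=|a_0-a_1|/(a_0+a_1)$. Similarly, the probability that $Z_i=2$ and $\cE$ occurs is $\frac\kappa4a_0(b_0+b_*)$, and then $|2q-1|=|b_0-b_*|/(b_0+b_*)$. Hence
\begin{equation}\label{eq:kl}
\sum_{i=1}^N\E(U_i+W_i)\le\frac{8p}\kappa\ln\frac1p .
\end{equation}

\medskip\noindent\textbf{Step 2: a pointwise inequality.}
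We claim that
\begin{equation}\label{eq:pointwise}
b_0(a_0-a_1)_+\le\frac\theta2\,a_0b_0+\frac{12}\theta(U_i+W_i).
\end{equation}
If $b_*<b_0/2$, then $W_i\ge a_0b_0/6$, and the claim holds. If $a_0-a_1\le\theta a_0/2$, the first term on the right suffices. In the remaining case $b_*\ge b_0/2$ and $(a_0-a_1)/(a_0+a_1)\ge\theta/4$. Then $U_i\ge\frac\theta8b_0(a_0-a_1)$, and the claim holds again.

\medskip\noindent\textbf{Step 3: bounding the loss.}
We have $p=\E[\mathbf 1_\cB(\beta)g(\beta)]$, so the definition of $\cB$ gives
$$
\theta Np\le\sum_{i=1}^N\E\Big[\mathbf 1_\cB(\beta)\,\mathbf 1_{\beta_i=0}\,\big(g(\beta)-g(\beta^i)\big)_+\Big].
$$
Since $Y_{-i}$ and $\beta_{-i}$ are independent given $Z_{-i}$, we have $g(\beta^{i\to c})=\E(a_c\mid\beta_{-i})$ for $c\in\{0,1\}$. By Jensen's inequality, the $i$th term above is therefore at most
$$
\pi_0\E\big[\mathbf 1_\cB(\beta^{i\to0})(a_0-a_1)_+\big]=\pi_0\E\big[b_0(a_0-a_1)_+\big].
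$$
Also $\pi_0\E(a_0b_0)=\Pr(\cE\text{ and }\beta_i=0)\le p$. Combining this with \eqref{eq:pointwise} and \eqref{eq:kl},
$$
\theta Np\le\frac\theta2Np+\frac{96\,p}{\theta\kappa}\ln\frac1p .
$$
Thus $\ln(1/p)\ge\theta^2\kappa N/192$, which proves the lemma.
\end{proof}

\end{document}
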